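\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bs}{\mathbb{S}^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\MRT}{\mathrm{MRT}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title{The Furstenberg systems shared by all MRT functions,\\ and a universal MRT function}
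\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which dynamical systems are Furstenberg systems of all the multiplicative functions of Matom\"aki, Radziwi\l\l\ and Tao. We also construct one such function which has, up to a random rotation, the Furstenberg systems of every unimodular completely multiplicative function. Direct products of unipotent systems and Bernoulli shifts are among its Furstenberg systems.
\end{abstract}

\section{Introduction}

Chowla's conjecture \cite{Ch} says that all autocorrelations of the Liouville function vanish. Let $\cM$ be the compact group of completely multiplicative functions $\N\to\bs$, extended in the obvious way to positive rationals. For $f\in\cM$, the corresponding property is
\begin{equation}\label{e:chowla}
\frac1N\sum_{n\le N}\prod_{j\ge0} f(n+j)^{k_j}\longrightarrow0
\end{equation}
for every non-zero, finitely supported sequence of integers $k=(k_j)$. Let $S$ be the shift on the group $G:=(\bs)^\N$. Then \eqref{e:chowla} means that the measures
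$E_N(f):=\frac1N\sum_{0\le n<N}\delta_{S^nf}$
converge to the Haar measure $\nu_\infty$ of $G$. In general, we write $V(f)$ for the set of their limit points. The systems $(G,\nu,S)$, $\nu\in V(f)$, are the \emph{Furstenberg systems} of $f$. Logarithmic averages define $E_N^{\log}(f)$ and $V^{\log}(f)$ in the same way.

In its original form, Elliott's conjecture predicted \eqref{e:chowla} whenever all powers of $f$ are aperiodic. Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} refuted it with functions $\bfu$ which imitate $n^{is_{m+1}}$ on $[1,t_{m+1}]$, for two rapidly increasing sequences $(s_m)$ and $(t_m)$. These functions form the class $\MRT$ (Definition~\ref{d:MRT}). Gomilko, Lema\'nczyk and de la Rue \cite{GLR} proved that, for each of them, $V(\bfu)$ contains $\nu_\infty$ and all the measures $\nu_d$, $d\ge0$. Here $\nu_d$ is the Haar measure of the group of sequences $(e^{iP(n)})$, with $P$ a real polynomial of degree at most $d$. It yields the unipotent system
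\[
T_d:(x_d,\dots,x_0)\mapsto(x_d,x_{d-1}+x_d,\dots,x_0+x_1)\quad\text{on }(\mathbb T^{d+1},\Leb).
\]
Frantzikinakis, Lema\'nczyk and de la Rue \cite{FLR} then treated the scales $N$ which grow like a power of $s_{m+1}$, and found further measures $\nu_{d,a}$, $0<a<\infty$, which lead from $\nu_{d-1}$ to $\nu_d$. All these measures form an arc $\Gamma$ with endpoints $\nu_0$ and $\nu_\infty$ (see Section~\ref{s:MRT}). The scales between $t_m$ and $s_{m+1}^{o(1)}$ were left aside and, as far as we know, $V(\bfu)$ has not been determined for any $\bfu\in\MRT$.

Let $\cV$ be the set of all limits $\lim_j E_{N_j}(f_j)$ with $f_j\in\cM$ and $N_j\to\infty$, and define $\cV^{\log}$ similarly. These sets are closed, and $V(f)\subset\cV$ for every $f\in\cM$. We write $*$ for convolution on $G$. Thus $\nu*\nu_0$ is obtained from $\nu$ by multiplying the whole sequence by one uniformly random element of $\bs$. We prove the following.

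\vspace{2ex}\noindent
{\bf Main Theorem.} {\em
\begin{itemize}
\item[\rm(A)] For every $\bfu\in\MRT$, the set $V(\bfu)$ contains $\Gamma$, and also continuum many measures outside $\Gamma$. Moreover, the polynomial form of Chowla's conjecture holds along a subsequence: if $(\log s_{m+1})^{2/3}=o(\log N_m)$ and $\log N_m=o(\log s_{m+1})$, then
\begin{equation}\label{e:poly}
\frac1{N_m}\sum_{n\le N_m}\bfu(R(n))\longrightarrow0
\end{equation}
for every non-constant $R\in\Q(x)$ which is finite and positive on $[1,\infty)$.

\item[\rm(B)] A system is isomorphic to a Furstenberg system of every MRT function if and only if it is isomorphic to $(G,\nu,S)$ for some $\nu\in\Gamma$. There are $\bfu_1,\bfu_2\in\MRT$ for which $V(\bfu_1)$ and $V(\bfu_2)$ are explicit simple closed curves with intersection $\Gamma$.

\item[\rm(C)] There is $\bfu_*\in\MRT$ such that
\[
V(\bfu_*)=\cV*\nu_0,\qquad
V^{\log}(\bfu_*)=\cV^{\log}*\nu_0=\bigcup_{\bfu\in\MRT}V^{\log}(\bfu).
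\]

\item[\rm(D)] For every $d\ge0$, every set of primes $\cQ$ and every $h\in[0,\infty]$, the function $\bfu_*$ has a Furstenberg system isomorphic to the direct product of $T_d$, the odometer $\prod_{p\in\cQ}\Z_p$, and a Bernoulli shift of entropy $h$.
\end{itemize}}
\vspace{1ex}

The inclusion $\Gamma\subset V(\bfu)$ is due to \cite{GLR} and \cite{FLR}. By (B), no system can be added to this list if it is to be valid for the whole class. By (A), however, the measures on the list never exhaust $V(\bfu)$.

The measure $\nu*\nu_0$ is an average of isomorphic copies of $\nu$. So, by (C), the ergodic components of all Furstenberg systems of all $f\in\cM$, the Liouville function included, already occur for the single function $\bfu_*$. Part (D) answers the question of Frantzikinakis and Richter which closes \cite[Section~6]{GLR}: the product of a Bernoulli shift and a unipotent system can be a Furstenberg system of an MRT function. The statements about isomorphism hold both for one-sided systems and for their natural extensions. We do not describe $\cV$ explicitly; see Section~\ref{s:open}.

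Several ideas come from earlier work. Klurman, Mangerel and Ter\"av\"ainen \cite{KMT} used sparse sets of primes to construct functions satisfying Chowla's conjecture (see also \cite{Re}). They obtained in this way products of odometers and Bernoulli shifts, for functions with values in $\{-1,0,1\}$. Our Lemma~\ref{l:thin} is of the same kind. Najnudel \cite{Na} proved that almost every $f\in\cM$ satisfies \eqref{e:chowla}, and Lemma~\ref{l:free} is a variant in which only a few primes are random. Modelling $n^{is}$ by a random element of $\cM$ goes back to Bohr, and underlies the universality theorems of Voronin and Bagchi for $\zeta$.

Section~\ref{s:prelim} fixes the notation. Part (A) is proved in Section~\ref{s:MRT}, and the functions $\bfu_1,\bfu_2,\bfu_*$ are built in Section~\ref{s:constr}. In Section~\ref{s:prod} we identify the resulting systems and deduce (B) and (D). Section~\ref{s:further} completes (C), and shows that a generic $f\in\cM$ has all the Furstenberg systems of $\bfu_*$.

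\section{Furstenberg systems of unimodular functions}\label{s:prelim}

Let $Z_0,Z_1,\dots$ be the coordinates on $G$. Throughout, $k$ is a non-zero finitely supported sequence of integers, and
\[
\hat\nu(k):=\int\prod_jZ_j^{k_j}\,d\nu,\qquad R_k(x):=\prod_j(x+j)^{k_j}.
\]
The $k$-th Fourier coefficient of $E_N(f)$ is $c_N(f,k):=\frac1N\sum_{n\le N}f(R_k(n))$. Clearly,
\begin{equation}\label{e:slow}
|c_N(f,k)-c_{N'}(f,k)|\le2(N'-N)/N'\qquad(N\le N').
\end{equation}
The \emph{order} $r(k)$ is the least $r\ge0$ with $\sum_jk_jj^r\ne0$, where $0^0=1$. If $r=r(k)\ge1$, then
\begin{equation}\label{e:taylor}
\log R_k(x)=b(k)x^{-r}+O(x^{-r-1}),\qquad b(k):=\frac{(-1)^{r-1}}r\sum_jk_jj^r.
\end{equation}
We have $\hat\nu_d(k)=1$ if $r(k)>d$, and $\hat\nu_d(k)=0$ otherwise.

Enumerate the $k$'s as $k^{(1)},k^{(2)},\dots$, and metrize the weak$^*$ topology by
\[
\Delta(\nu,\nu'):=\sum_{i\ge1}2^{-i}|\hat\nu(k^{(i)})-\hat\nu'(k^{(i)})|.
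\]
Convolution with a fixed probability measure does not increase $\Delta$. Put $\rot(\nu):=\Delta(\nu,\nu*\nu_0)$. This is the sum of $2^{-i}|\hat\nu(k^{(i)})|$ over the $k^{(i)}$ of order $0$, so it is convex and $1$-Lipschitz. With $L_N:=\sum_{n\le N}1/n$, partial summation expresses $E_N^{\log}$ as the convex combination
\begin{equation}\label{e:log}
E_N^{\log}(f)=\frac1{L_N}\Bigl(E_N(f)+\sum_{n<N}\frac{E_n(f)}{n+1}\Bigr).
\end{equation}
For $N\le\infty$, let $D_N(f,g):=\sum_{p\le N}|f(p)-g(p)|/(p-1)$.

\begin{Lemma}\label{l:pert}
There is a non-decreasing function $\omega$, with $\omega(\eta)\to0$ as $\eta\to0$, such that
\[
\Delta(E_N(f),E_N(g))\le\omega(D_N(f,g))+o(1)\qquad(N\to\infty),
\]
uniformly in $f,g\in\cM$. The same holds for $E_N^{\log}$.
\end{Lemma}

\begin{proof}
We have $|f(n)-g(n)|\le\sum_pv_p(n)|f(p)-g(p)|$, and $\sum_{n\le x}v_p(n)\le x/(p-1)$. Hence the ordinary and the logarithmic mean of $|f-g|$ on $[1,N]$ are at most $D_N(f,g)$. A fixed shift of the argument changes these means by $o(1)$. So the $k^{(i)}$-th Fourier coefficients differ by at most $C_iD_N(f,g)+o(1)$, and we take $\omega(\eta):=\sum_i2^{-i}\min(2,C_i\eta)$.
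\end{proof}

\section{MRT functions and the arc $\Gamma$}\label{s:MRT}

We use the definition from \cite{GLR}.

\begin{Def}\label{d:MRT}
The class $\MRT$ consists of those $\bfu\in\cM$ for which there are integers with $t_m<s_{m+1}<s_{m+1}^2\le t_{m+1}$ ($m\ge1$) such that
\[
\bfu(p)=p^{is_{m+1}}\quad(t_m<p\le t_{m+1}),\qquad|\bfu(p)-p^{is_{m+1}}|<t_m^{-2}\quad(p\le t_m).
\]
\end{Def}

Write $A_s(n):=n^{is}$. Since $D_{t_{m+1}}(\bfu,A_{s_{m+1}})\le1/t_m$, Lemma~\ref{l:pert} gives
\begin{equation}\label{e:model}
\Delta\bigl(E_N(\bfu),E_N(A_{s_{m+1}})\bigr)\to0\quad\text{as }m,N\to\infty\text{ with }N\le t_{m+1},
\end{equation}
and likewise for $E_N^{\log}$.

\subsection{Exponential sums}

We need two classical bounds for $\Sigma:=\sum_{n\in I}e^{2\pi i\phi(n)}$, where $\phi$ is smooth on an interval $I\subset[X,2X]$.
\begin{itemize}
\item (Van der Corput; \cite[Theorem~2.9]{GK}.) If $|\phi^{(j)}|\asymp FX^{-j}$ for $1\le j\le5$, then $\Sigma\ll F^{1/30}X^{5/6}+X/F$.
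\item (Vinogradov; \cite[Theorem~8.25]{IK}, in the form used in \cite[Section~4]{MRSTT}.) Fix $\alpha\ge1$. Suppose that $F\ge X^4$, that $(\log F)^2=o((\log X)^3)$, and that $\alpha^{-j^3}F\le x^j|\phi^{(j)}(x)|/j!\le\alpha^{j^3}F$ on $I$ for $1\le j\le10\lceil\log F/\log X\rceil+1$. Then $\Sigma\ll X\exp(-2^{-18}(\log X)^3/(\log F)^2)$.
\end{itemize}

\begin{Lemma}\label{l:exp}
Let $R$ be as in \eqref{e:poly}, and define $r\ge0$ by $|R'/R|(x)\asymp x^{-r-1}$ as $x\to\infty$. If $N\to\infty$, $s/N^r\to\infty$ and $(\log s)^{2/3}=o(\log N)$, then $\sum_{n\le N}R(n)^{is}=o(N)$.
\end{Lemma}

\begin{proof}
It is enough to sum over $I\subset[X,2X]$ with $X\asymp N$. Put $\phi:=\frac s{2\pi}\log R$ and $F:=sX^{-r}$, so that $F\to\infty$. For large $x$ we have $R'/R=\sum_{l>r}\gamma_lx^{-l}$, where $\gamma_{r+1}\ne0$ and $|\gamma_l|\le C^l$. Therefore
\[
\frac{x^j}{j!}|\phi^{(j)}(x)|=\frac s{2\pi j}\Bigl|\sum_{l>r}\gamma_l\binom{l+j-2}{j-1}x^{1-l}\Bigr|.
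\]
The binomial coefficient lies between $1$ and $2^{l+j}$, so the terms with $l>r+1$ contribute $O(2^jx^{-r-1})$ to the sum. Thus, for $j\le\sqrt{\log X}$, the left-hand side lies between $\alpha^{-j}F$ and $\alpha^jF$ for some $\alpha=\alpha(R)$. This range of $j$ suffices, because $\log F/\log X=o(\sqrt{\log X})$. Apply van der Corput's bound if $F<X^4$, and Vinogradov's otherwise.
\end{proof}

For $R=R_k$, the integer $r$ in the lemma is $r(k)$.

Let $d\ge1$ and $a\ge0$. Define $\nu_{d,a}$ as the convolution of $\nu_{d-1}$ with the law of the sequence $Z_j=\exp\bigl(i(-1)^{d-1}aj^d/(dx^d)\bigr)$, where $x$ is uniform on $(0,1)$. Then $\hat\nu_{d,a}(k)$ equals $0$, $\psi_d(ab(k))$ or $1$, according as $r(k)<d$, $r(k)=d$ or $r(k)>d$. Here
\[
\psi_d(y):=\int_0^1e^{iyx^{-d}}dx=\frac1d\int_1^\infty e^{iyz}z^{-1-1/d}dz,
\]
and integration by parts gives $|\psi_d(y)|\sim1/(d|y|)$ as $|y|\to\infty$. Hence $a\mapsto\nu_{d,a}$ is injective (consider the multiples of one $k$ of order $d$). It is continuous, starts at $\nu_{d-1}$, and tends to $\nu_d$. It follows that
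\[
\Gamma:=\{\nu_{d,a}:d\ge1,\ 0\le a<\infty\}\cup\{\nu_\infty\}
\]
is an arc. Each $\nu_{d,a}$ is carried by polynomial phases of degree at most $d$, so it has zero entropy.

The next statement extends the computations of \cite{GLR,FLR} to a wider range.

\begin{Prop}\label{p:arch}
Let $s,N\to\infty$ with $(\log s)^{2/3}=o(\log N)$. Then all limit points of $E_N(A_s)$ belong to $\Gamma$. If $s/N^d\to a<\infty$ and $s/N^{d-1}\to\infty$, then $E_N(A_s)\to\nu_{d,a}$.
\end{Prop}

\begin{proof}
Pass to a subsequence on which $s/N^r\to a_r\in[0,\infty]$ for every $r\ge0$. Let $r=r(k)$. If $a_r=\infty$, then $c_N(A_s,k)\to0$ by Lemma~\ref{l:exp}. Otherwise $r\ge1$, and \eqref{e:taylor} gives $c_N(A_s,k)\to\psi_r(a_rb(k))$. So the limit is $\nu_\infty$ if all $a_r$ are infinite. If $d$ is least with $a_d<\infty$, then $a_r=0$ for $r>d$, and the limit is $\nu_{d,a_d}$.
\end{proof}

\subsection{Proof of part (A)}

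Taking $N=\lfloor(s_{m+1}/a)^{1/d}\rfloor$ in \eqref{e:model} shows that $\nu_{d,a}\in V(\bfu)$ for $a>0$. As $V(\bfu)$ is closed, it contains $\Gamma$.

To prove \eqref{e:poly}, write $R$ as a positive constant times a product of integer powers of irreducible polynomials $P\in\Z[x]$ with positive leading coefficients. The number of roots of such a $P$ modulo a prime power is bounded in terms of $P$ (Nagell's theorem). Choose $n_0$ with $P(n)>0$ for $n\ge n_0$. Then, uniformly in $p$,
\[
\sum_{n_0\le n\le N}v_p(P(n))\ll\sum_{1\le j\ll\log N}(Np^{-j}+1)\ll N.
\]
For large $m$ and $n_0\le n\le N_m$ we have $P(n)\le t_{m+1}$, whence
\[
|\bfu(P(n))-P(n)^{is_{m+1}}|\le t_m^{-2}\sum_{p\le t_m}v_p(P(n)).
\]
The right-hand side has mean $O(1/t_m)$, so \eqref{e:poly} follows from Lemma~\ref{l:exp}.

Finally, let $k^*:=(-1,1,0,\dots)$ and fix $\rho\in(0,1)$. We find $\nu\in V(\bfu)\setminus\Gamma$ with $\Re\hat\nu(k^*)=\rho$. By \eqref{e:model} and Proposition~\ref{p:arch}, $c_N(\bfu,k^*)\to1$ uniformly for $s_m^{3/2}\le N\le t_m$. Let $M_m$ be the least $N\ge t_m$ with $\Re c_N(\bfu,k^*)\le\rho$; it exists since $\nu_1\in V(\bfu)$. Along a subsequence, $E_{M_m}(\bfu)\to\nu$, and $\Re\hat\nu(k^*)=\rho$ by \eqref{e:slow}.

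Suppose that $\nu\in\Gamma$. Then $\nu=\nu_{1,a}$ with $a>0$, so $Z_2/Z_1=Z_1/Z_0$ almost surely. Thus, with $w(n):=\bfu(n+1)/\bfu(n)$, the mean of $|w(n+1)-w(n)|$ on $[1,M_m]$ tends to $0$. Fix $q\ge2$. By multiplicativity, $w(n)=\prod_{0\le j<q}w(qn+j)$. This product differs from $\frac1q\sum_{0\le j<q}w(qn+j)^q$ by $o(1)$ on average over $n\le M_m/q$. Therefore
\[
c_{\lfloor M_m/q\rfloor}(\bfu,k^*)\longrightarrow\hat\nu(qk^*)=\psi_1(qa).
\]
As $s_m^{3/2}\le\lfloor M_m/q\rfloor<M_m$ for large $m$, we get $\Re\psi_1(qa)\ge\rho$. This is false for large $q$. \qed

\section{Construction of MRT functions}\label{s:constr}

The plan is as follows. By \eqref{e:model}, we have to choose $s=s_{m+1}$ so that $E_N(A_s)$ is under control for all $N\ge t_m$ at once. Proposition~\ref{p:transfer} shows that this is possible as soon as the required behaviour has positive measure for the Haar measure $\PP$ of $\cM$. Proposition~\ref{p:return} supplies such a behaviour: a return from $\nu_0$ to $\nu_\infty$ along a prescribed path. Proposition~\ref{p:insert} adds to it a visit to any given point of $\cV*\nu_0$.

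\subsection{Estimates uniform in the scale}

The characters of $\cM$ are the maps $f\mapsto f(q)$, $q\in\Q_{>0}$. Since $e^\pi$ is transcendental, $q^i\ne1$ for $q\ne1$. So the rotation of $\cM$ by $A_1$ is uniquely ergodic, and for every open $U\subset\cM$,
\begin{equation}\label{e:equi}
\liminf_{K\to\infty}\ \inf_{f\in\cM}\ \frac1K\#\{s\in\N:K<s\le2K,\ fA_s\in U\}\ge\PP(U).
\end{equation}

\begin{Lemma}\label{l:sieve}
Fix $k$ and $\vep>0$. For all $f\in\cM$, $K\in\N$ and $2\le N_0\le N_1$, the proportion of integers $s\in(K,2K]$ such that $\max_{N_0\le N\le N_1}|c_N(fA_s,k)|>\vep$ is
\[
\ll_{k,\vep}\frac1{N_0}+\frac{N_1^{r(k)}\log N_1}K.
\]
\end{Lemma}

\begin{proof}
Let $r=r(k)$. For $\eta=\eta(k)$ small and $x$ large, the numbers $\frac1{2\pi}\log R_k(n)$, $x<n\le(1+\eta)x$, lie in an interval of length $1/2$ and are $\gg x^{-r-1}$ apart. The dual form of the large sieve inequality \cite[Theorem~7.7]{IK} gives
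\[
\sum_{K<s\le2K}\Bigl|\sum_{x<n\le(1+\eta)x}f(R_k(n))R_k(n)^{is}\Bigr|^2\ll(K+x^{r+1})x.
\]
Split $[1,N]$ into such intervals and a bounded initial segment. By Minkowski's inequality, the mean of $|c_N(fA_s,k)|^2$ over $s$ is $\ll1/N+N^r/K$. In view of \eqref{e:slow}, it remains to apply Chebyshev's inequality at level $\vep/2$, and to sum over a sequence of $N\in[N_0,N_1]$ which grows geometrically with ratio about $1+\vep/4$.
\end{proof}

The \emph{mass} of a set of primes is the sum of their reciprocals. A random $f\in\cM$ is \emph{free on} a set of primes $\cR$ if, conditionally on its values at the other primes, the $f(p)$, $p\in\cR$, are independent and uniform on $\bs$.

\begin{Lemma}\label{l:free}
For each $\vep>0$ there is $L(\vep)$ with the following property. If $f$ is free on $\cR$, and $\cR\cap(\log^2N,N]$ has mass at least $L(\vep)$, then $\Delta(E_N(f),\nu_\infty)<\vep$ with probability at least $1-N^{-2}$.
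\end{Lemma}

\begin{proof}
By conditioning, we may assume that $\cR\subset(\log^2N,N]$ and that the other values are fixed. Let $L$ be the mass of $\cR$; note that $N\to\infty$ as $L\to\infty$. Only finitely many $k$ matter. Fix one, supported in $[0,H)$, and an index $j$ with $k_j\ne0$.

If $p\in\cR$ divides $n+j$, then $v_p(R_k(n))\ne0$ because $p>H$. Hence $\EE f(R_k(n))=0$ for such $n$. By the Tur\'an--Kubilius inequality, the remaining $n\le N$ have proportion $O(1/L)$. Thus $|\EE c_N(f,k)|\ll1/L$.

Changing one value $f(p)$ changes $c_N(f,k)$ by at most $d_p:=4H/p$. McDiarmid's inequality \cite{McD} states that a real function of independent variables with differences bounded by $d_p$ deviates from its mean by $\eta$ or more with probability at most $2\exp(-2\eta^2/\sum d_p^2)$. Here $\sum d_p^2\ll H^2/\log^2N$, so this probability is $o(N^{-2})$ for fixed $\eta$. Apply this to the real and imaginary parts of $c_N(f,k)$.
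\end{proof}

\subsection{Sets of positive measure}

For an open set $U\subset\cM$, an open set $O$ of probability measures on $G$, and $t\ge2$, put
\[
\cF(U,O,t):=\{f\in U:\ E_N(f)\in O\text{ for all }N\ge t\}.
\]
Requiring $E_N(f)\in O$ only for $t\le N\le N_0$ defines a larger set $U_{N_0}$, which is open.

\begin{Prop}\label{p:transfer}
If $\Gamma\subset O$ and $\beta:=\PP(\cF(U,O,t))>0$, then $A_s\in\cF(U,O,t)$ for infinitely many $s\in\N$.
\end{Prop}

\begin{proof}
Since $\nu_\infty\in O$, there are a finite set $\cK$ and $\vep>0$ such that $\nu\in O$ whenever $|\hat\nu|\le\vep$ on $\cK$. Let $r_0>\max_{k\in\cK}r(k)$ and $N_1:=K^{1/r_0}$, and consider $s\in(K,2K]$ with $K$ large.

By Lemma~\ref{l:sieve}, we can fix $N_0\ge t$, independent of $K$, so that all but a proportion $\beta/4$ of these $s$ satisfy $E_N(A_s)\in O$ for $N_0\le N\le N_1$. By \eqref{e:equi}, a proportion at least $\beta/2$ satisfy $A_s\in U_{N_0}$. Finally, $N>N_1$ implies $s\le2N^{r_0}$. So Proposition~\ref{p:arch} shows that, for $K$ large, $E_N(A_s)\in O$ for all $N>N_1$ and all $s\in(K,2K]$.
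\end{proof}

\begin{Prop}\label{p:insert}
Let $O=\{\nu:\rot(\nu)<\vep\}$ and $\beta:=\PP(\cF(U,O,t))>0$. Let $\mu\in\cV$ and $\eta>0$. Then there are arbitrarily large $T$ such that $\PP(\cF(U',O,t))>0$, where
\[
U':=\{f\in U:\ \Delta(E_T(f),\mu*\nu_0)<\eta\}.
\]
The same holds for $\mu\in\cV^{\log}$, with $E_T^{\log}$ in the definition of $U'$.
\end{Prop}

\begin{proof}
Let $T\to\infty$ along a sequence for which $E_T(f_T)\to\mu$, respectively $E_T^{\log}(f_T)\to\mu$, with $f_T\in\cM$. Put
\[
K:=\lceil\log^3T\rceil,\qquad N_1:=\exp(\log^2T).
\]
Let $g$ have the law $\PP$ conditioned on $|g(p)-f_T(p)|<1/T$ for all $p\le T$. Let $s$ be an independent, uniformly chosen integer in $(K,2K]$, and set $f:=gA_s$. The law of $f$ is absolutely continuous with respect to $\PP$. So it suffices to show that $f\in\cF(U',O,t)$ with positive probability.

The condition $\rot(\nu)<\vep$ only involves coefficients of order $0$, and $(\log N_1)/K\to0$. By Lemma~\ref{l:sieve}, we can fix $N_0\ge t$ so that, for large $T$, we have $E_N(f)\in O$ for all $N_0\le N\le N_1$ outside an event of probability $\beta/4$. By \eqref{e:equi}, $f\in U_{N_0}$ with probability at least $\beta/2$. Moreover, $f$ is free on the primes $p>T$, and the mass of those in $(\log^2N,N]$ tends to infinity uniformly in $N>N_1$. By Lemma~\ref{l:free}, with probability $1-o(1)$ we have $E_N(f)\in O$ for all $N>N_1$. Hence $f\in\cF(U,O,t)$ with probability at least $\beta/4-o(1)$.

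It remains to see that $E_T(f)$, respectively $E_T^{\log}(f)$, tends to $\mu*\nu_0$ in probability. The interval $[1,K^2]$ has weight $o(1)$ in both averages. If $r(k)\ge1$, then $R_k(n)^{is}\to1$ uniformly for $n>K^2$. So the $k$-th coefficient tends to $\hat\mu(k)$, by Lemma~\ref{l:pert}. If $r(k)=0$, then $\max_{K\le N\le T}|c_N(f,k)|\to0$ in probability, by Lemma~\ref{l:sieve}. So the $k$-th coefficient tends to $0$; in the logarithmic case we also use \eqref{e:log}.
\end{proof}

Taking $U=\cM$ and $\vep=3$, we obtain $\cV*\nu_0\subset\cV$. Consequently,
\begin{equation}\label{e:W}
\cV*\nu_0=\{\nu\in\cV:\rot(\nu)=0\},\quad\text{and likewise for }\cV^{\log}.
\end{equation}

\subsection{Thin sets of primes}

Call a finite set of primes $\cP$ \emph{$\delta$-thin} if $\cP\cap(x,x^2]$ has mass at most $\delta$ for every $x>1$. Its elements are then at least $1/\delta$.

Given $\delta\le1$ and $L$, there is an integer $B$ such that $(z,z^B]$ contains a $\delta$-thin set of mass at least $L$, for every large $z$. Indeed, take the primes in sufficiently many of the blocks $(z^{4^i},z^{(1+\delta/2)4^i}]$, $i\ge0$. Each block has mass $\log(1+\delta/2)+o(1)$, and $(x,x^2]$ meets at most one of them.

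We say that $g\in\cM$ is \emph{carried by} $\cP$ if $g(p)=1$ for $p\notin\cP$. For a measure $\kappa$ on $\bs$, write $\hat\kappa(l):=\int z^l\,d\kappa$. Let $\pi_N(g):=\kappa^{\otimes\N}$, where $\kappa$ is the compound Poisson law given by
\[
\hat\kappa(l)=\exp\sum_{p\le N}\frac{g(p)^l-1}p.
\]
If $g$ and $g'$ are carried by disjoint sets, then $\pi_N(gg')=\pi_N(g)*\pi_N(g')$.

\begin{Lemma}\label{l:thin}
Fix $L>0$ and $s\ge1$. Let $g$ be carried by a $\delta$-thin set $\cP$ of mass at most $L$. As $\delta\to0$ and $N\to\infty$, uniformly in $g$,
\[
\Delta(E_N(g),\pi_N(g))=o(1),\qquad\Delta(E_N(A_sg),\nu_0*\pi_N(g))\le1/s+o(1).
\]
\end{Lemma}

\begin{proof}
Fix $k$ supported in $[0,H)$ and an integer $J$, and let $y:=N^{1/(3J)}$. Discard those $n\le N$ for which some $n+j$, $j<H$, is divisible by $p^2$ with $p\in\cP$, or by some $p\in\cP$ with $p>y$. Their proportion is $O_{H,J,L}(\delta)$. For the other $n$, once $1/\delta>H$,
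\[
g(R_k(n))=\prod_{p\in\cP,\,p\le y}(1+w_p(n)),\qquad w_p(n):=\sum_{j<H}(g(p)^{k_j}-1)\mathbf 1_{p\mid n+j}.
\]
Each $w_p$ has period $p$ and mean $m_p:=\sum_j(g(p)^{k_j}-1)/p$. Also $|1+w_p|=1$, and $|w_p|$ has mean at most $2H/p$.

Let $\Sigma_i$ be the $i$-th elementary symmetric function. If all $|1+z_p|\le1$, then grouping the subsets of size at least $J$ by their $J$ smallest elements gives
\[
\Bigl|\prod_p(1+z_p)-\sum_{i<J}\Sigma_i(z)\Bigr|\le\Sigma_J(|z|).
\]
Apply this to $z_p=w_p(n)$ and to $z_p=m_p$. There are $O(y^J)$ products involved, each of period at most $y^J$. So the Chinese remainder theorem evaluates their means on $[1,N]$ with total error $O_J(N^{-1/3})$. We obtain
\[
\Bigl|c_N(g,k)-\prod_{p\le y}(1+m_p)\Bigr|\le\frac{2(2HL)^J}{J!}+o(1).
\]
By thinness, the product equals $\exp(\sum_{p\le N}m_p)+o(1)$, and the exponential is $\widehat{\pi_N(g)}(k)$. As $J$ is arbitrary, the first assertion follows.

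Using thinness again, we deduce that
\[
\frac1N\sum_{n\le xN}g(R_k(n))=x\,\widehat{\pi_N(g)}(k)+o(1)
\]
for each fixed $x\in(0,1]$. Put $\ell:=\sum_jk_j$, so that $R_k(n)^{is}=n^{i\ell s}+O_{k,s}(1/n)$. Approximating $x^{i\ell s}$ by step functions away from $0$, we get
\[
c_N(A_sg,k)=\frac{N^{i\ell s}}{1+i\ell s}\,\widehat{\pi_N(g)}(k)+o(1).
\]
The first factor is $1$ if $\ell=0$, and has modulus at most $1/s$ otherwise.
\end{proof}

\subsection{Paths from $\nu_0$ to $\nu_\infty$}

A sequence $\sigma=(\sigma_j)_{j\ge1}$ of probability measures on $\bs$ is \emph{admissible} if $\sum_j(1-\Re\hat\sigma_j(l))=\infty$ for all $l\ne0$. For $0\le\tau<\infty$, define a compound Poisson law $\kappa_\tau$ and a measure $\lambda_\tau$ on $G$ by
\[
\hat\kappa_\tau(l)=\exp\int_0^\tau(\hat\sigma_{\lceil x\rceil}(l)-1)\,dx,\qquad\lambda_\tau:=\nu_0*\kappa_\tau^{\otimes\N}.
\]
With $\lambda_\infty:=\nu_\infty$, the set $\Lambda_\sigma:=\{\lambda_\tau:0\le\tau\le\infty\}$ is a continuous path from $\nu_0$ to $\nu_\infty$.

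\begin{Lemma}\label{l:path}
Fix $\sigma$, $L$ and $\vep>0$, and let $\delta$ be small enough. Then every $\delta$-thin set $\cP$ of mass at most $L$ carries a function $g$ such that $\Delta(\pi_N(g),\kappa_{\tau(N)}^{\otimes\N})<\vep$ for all $N$, where $\tau(N)$ is the mass of $\cP\cap[1,N]$.
\end{Lemma}

\begin{proof}
Only finitely many $l$ matter. Cut each interval $(j-1,j]$ into short pieces. On each piece, let a step function $\varphi$ with values in $\bs$ have distribution close to $\sigma_j$. Then $\int_0^\tau\varphi^l$ is as close as we wish to $\int_0^\tau\hat\sigma_{\lceil x\rceil}(l)\,dx$, uniformly in $\tau\le L$. Put $g(p):=\varphi(\tau(p))$ for $p\in\cP$. Now $\sum_{p\le N}(g(p)^l-1)/p$ is a Riemann sum for $\int_0^{\tau(N)}(\varphi^l-1)$, of mesh at most $\delta$.
\end{proof}

\begin{Prop}\label{p:return}
Let $\sigma$ be admissible, $s\ge1$, $f_0\in\cM$, and
\[
\theta>\theta_0:=1/s+\omega(D_\infty(f_0,A_s)).
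\]
Let $O$ be the open $\theta$-neighbourhood of $\Lambda_\sigma$. For every large $t$ there is $y>t$ such that $\PP(\cF(U,O,t))>0$, where $U$ is the open set of those $f$ for which
\begin{itemize}
\item[\rm(i)] $|f(p)-f_0(p)|<t^{-2}$ for all $p\le t$;
\item[\rm(ii)] every point of $\Lambda_\sigma$ is at distance less than $\theta$ from $\{E_N(f):t\le N\le y\}$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\vep:=(\theta-\theta_0)/6$. Choose $L\ge L(\vep)$ such that $\Delta(\lambda_\tau,\nu_\infty)<\vep$ for $\tau\ge L$. Then choose, in this order, $\delta$ small, $t$ large, and an integer $z\ge t$ large. Take a $\delta$-thin set $\cP\cup\cP'\subset(z,z^B]$, with $B=B(\delta,L)$, where $\max\cP<\min\cP'$ and both parts have mass in $[L,L+1]$. Let $g$, carried by $\cP$, be given by Lemma~\ref{l:path}. Put
\[
y:=z^B,\qquad\cR:=\cP'\cup\{p>y\}.
\]
Let $f$ have the law $\PP$ conditioned on $|f(p)-f_0(p)g(p)|<y^{-2}$ for the finitely many $p\notin\cR$. Then (i) holds, and $f$ is free on $\cR$.

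\emph{The scales $t\le N\le y$.} Let $g'$ be carried by $\cP'$ and equal to $f/f_0$ there. We have $D_y(f,f_0gg')\le1/y$ and $D_y(f_0gg',A_sgg')\le D_\infty(f_0,A_s)$. So Lemmas~\ref{l:pert}, \ref{l:thin} and~\ref{l:path} give, for every realization of $f$,
\[
\Delta\bigl(E_N(f),\lambda_{\tau(N)}*\pi_N(g')\bigr)\le\theta_0+3\vep.
\]
For $N\le\max\cP$, the second measure is just $\lambda_{\tau(N)}$. In this range, $\tau(N)$ increases from $0$ to at least $L$ by steps of at most $\delta$. Hence these measures are $2\vep$-dense in $\Lambda_\sigma$, and (ii) holds. For $\max\cP<N\le y$ we have $\tau(N)\ge L$, so the second measure is within $\vep$ of $\nu_\infty*\pi_N(g')=\nu_\infty$. In both ranges, $E_N(f)\in O$.

\emph{The scales $N>y$.} If $\log^2N\le z$, then $\cR\cap(\log^2N,N]$ contains $\cP'$. Otherwise $y\le(\log N)^{2B}$, and this set contains all primes in $((\log N)^{2B},N]$. As $z$ is large, its mass is at least $L$ in both cases. By Lemma~\ref{l:free}, $E_N(f)\in O$ for all $N>y$ with probability at least $1-\sum_{N>y}N^{-2}>0$.
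\end{proof}

\subsection{The induction}

\begin{Th}\label{t:loop}
For every admissible $\sigma$ there is $\bfu\in\MRT$ with $V(\bfu)=\Gamma\cup\Lambda_\sigma$.
\end{Th}

\begin{proof}
Put $t_1:=2$ and $\bfu(2):=1$, and choose $s_2>2$ with $|2^{is_2}-1|<1/4$. Let $m\ge2$. Suppose that $t_{m-1}$, $s_m$ and the values $\bfu(p)$, $p\le t_{m-1}$, have been chosen, with $|\bfu(p)-p^{is_m}|<t_{m-1}^{-2}$. Let $f_0\in\cM$ agree with $\bfu$ at these primes and with $A_{s_m}$ at the others. Then $D_\infty(f_0,A_{s_m})\le1/t_{m-1}$.

Apply Proposition~\ref{p:return} with $s=s_m$ and
\[
\theta=\theta_m:=2/s_m+\omega(1/t_{m-1}).
\]
We get $t_m\ge s_m^2$, $y_m$ and $U_m$. Set $\bfu(p):=f_0(p)$ for $p\le t_m$. Let $O_m$ be the $\theta_m$-neighbourhood of $\Gamma\cup\Lambda_\sigma$. Proposition~\ref{p:transfer} provides $s_{m+1}>y_m$ with
\begin{equation}\label{e:choice}
A_{s_{m+1}}\in\cF(U_m,O_m,t_m).
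\end{equation}
By (i), the induction continues, and it defines a function $\bfu\in\MRT$.

Since $\theta_m\to0$, \eqref{e:model} and \eqref{e:choice}, used for $t_m\le N\le t_{m+1}$, give $V(\bfu)\subset\Gamma\cup\Lambda_\sigma$. Conversely, $\Lambda_\sigma\subset V(\bfu)$ by (ii) and \eqref{e:model}, and $\Gamma\subset V(\bfu)$ by part (A).
\end{proof}

\begin{Th}\label{t:univ}
There is $\bfu_*\in\MRT$ with $V(\bfu_*)=\cV*\nu_0$ and $V^{\log}(\bfu_*)=\cV^{\log}*\nu_0$.
\end{Th}

\begin{proof}
Take sequences $(\mu_m)$ and $(\mu_m')$, dense in $\cV$ and $\cV^{\log}$ respectively, in which every term is repeated infinitely often. Run the preceding induction with any admissible $\sigma$, but with $O_m:=\{\nu:\rot(\nu)<\theta_m\}$. This set contains the previous $O_m$, since $\rot$ vanishes on $\Gamma\cup\Lambda_\sigma$.

Before choosing $s_{m+1}$, apply Proposition~\ref{p:insert} twice. This shrinks $U_m$, keeping $\PP(\cF(U_m,O_m,t_m))>0$, so that for some $T_m',T_m''\ge t_m$ all $f\in U_m$ satisfy
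\[
\Delta(E_{T_m'}(f),\mu_m*\nu_0)<1/m,\qquad\Delta(E^{\log}_{T_m''}(f),\mu_m'*\nu_0)<1/m.
\]
Now choose $s_{m+1}>\max(y_m,T_m',T_m'')$ satisfying \eqref{e:choice}.

By \eqref{e:model}, the resulting function has $V(\bfu_*)\supset\cV*\nu_0$ and $V^{\log}(\bfu_*)\supset\cV^{\log}*\nu_0$. It also satisfies $\rot(E_N(\bfu_*))\to0$, and hence $\rot(E_N^{\log}(\bfu_*))\to0$ by \eqref{e:log}. The opposite inclusions follow from \eqref{e:W}.
\end{proof}

\section{Products with Bernoulli shifts}\label{s:prod}

The following lemma is an instance of Furstenberg's filtering argument \cite{Fu}.

\begin{Lemma}\label{l:filter}
Let $\mu$ be an $S$-invariant measure on $G$ of zero entropy, and let $\hat\kappa(1)\ne0$. Then multiplication $G\times G\to G$ is an isomorphism between the systems given by $\mu\otimes\kappa^{\otimes\N}$ and by $\mu*\kappa^{\otimes\N}$.
\end{Lemma}

\begin{proof}
Extend the processes to negative times. Write $Z=YW$, where $Y$ has law $\mu$, and $W$ is an independent i.i.d.\ process with marginal $\kappa$. Let $(Y,W)$ and $(Y',W')$ be two copies which are conditionally independent over $Z$. The process $(Y,Y')$ has zero entropy. Since zero entropy systems are disjoint from Bernoulli shifts \cite{Fu}, it is independent of $W$, and also of $W'$. Therefore
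\[
\hat\kappa(1)Y_0=\EE(Z_0\mid Y,Y')=\hat\kappa(1)Y_0'.
\]
So $Y=Y'$, which means that $Y$, and then $W$, is a function of $Z$. Moreover, $Y$ is measurable for the Pinsker factor of $Z$. By the Rokhlin--Sinai theorem, this factor is contained in the $\sigma$-algebra generated by $(Z_j)_{j\ge0}$. This gives the one-sided statement.
\end{proof}

\subsection{Proof of part (B)}

Apply Theorem~\ref{t:loop} to two admissible sequences.
\begin{itemize}
\item For $\bfu_1$, take $\sigma_j=\Leb$. Then $\kappa_\tau=e^{-\tau}\delta_1+(1-e^{-\tau})\Leb$.
\item For $\bfu_2$, let $\sigma_j$ be uniform on the $2^j$-th roots of unity. Then $\kappa_\tau$ has finite support.
\end{itemize}
In both cases $\hat\kappa_\tau(1)=e^{-\tau}$. So $\hat\lambda_\tau(k^*)=e^{-2\tau}$, and $\Lambda_\sigma$ is an arc. By Lemma~\ref{l:filter}, for $0<\tau<\infty$ the system given by $\lambda_\tau$ is the product of the identity on the circle and the Bernoulli shift with marginal $\kappa_\tau$. It is not ergodic. Its entropy is infinite for $\bfu_1$, and finite and positive for $\bfu_2$.

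On the other hand, each system given by $\Gamma$ has zero entropy or is ergodic. Thus no system from one of the three sets
\[
\Gamma,\qquad V(\bfu_1)\setminus\Gamma,\qquad V(\bfu_2)\setminus\Gamma
\]
is isomorphic to a system from another, and each $\Lambda_\sigma$ meets $\Gamma$ only in its endpoints. Together with (A), this proves (B). \qed

\subsection{Proof of part (D)}

\begin{Prop}\label{p:stable}
If $\mu\in\cV$, then $\mu*\nu_d\in\cV$ for all $d\ge0$, and $\mu*\kappa_\tau^{\otimes\N}\in\cV$ for all admissible $\sigma$ and all $\tau<\infty$.
\end{Prop}

\begin{proof}
Let $E_T(f_T)\to\mu$ along a sequence of $T$. Fix a finite set $\cK$ and $\vep>0$.

Let $K:=\lceil T^{d+1/2}\rceil$. By Lemma~\ref{l:sieve}, for large $T$ there is $s\in(K,2K]$ with $|c_T(f_TA_s,k)|\le\vep$ for all $k\in\cK$ of order at most $d$. If $r(k)>d$, then $R_k(n)^{is}\to1$ uniformly for $n\ge T/\log T$, so $c_T(f_TA_s,k)\to\hat\mu(k)$. This proves the first claim.

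For the second, let $I$ be a large integer. By Lemmas~\ref{l:thin} and~\ref{l:path}, there are $g_1,\dots,g_I$, carried by disjoint finite sets of primes, such that $c_N(g_i,k)$ is within $\vep$ of $\prod_j\hat\kappa_\tau(k_j)$ for all $k\in\cK$ and all large $N$. The sequence $g_i(R_k(n))$ is a limit in mean of periodic sequences whose periods only involve primes from the $i$-th set. So it has a mean value $m_{i,k}$, and the sequences $g_i(R_k(n))-m_{i,k}$, $i\le I$, are asymptotically orthogonal. Bessel's inequality gives
\[
\sum_{i\le I}|c_T(f_Tg_i,k)-m_{i,k}\,c_T(f_T,k)|^2\le1+o(1).
\]
Hence, for each large $T$, there is an $i$ for which the $i$-th term is at most $2|\cK|/I$ for all $k\in\cK$. As $\cK$, $\vep$ and $I$ are arbitrary, the claim follows.
\end{proof}

On $\Z_\cQ:=\prod_{p\in\cQ}\Z_p$, with its Haar measure, define
\[
F(\xi):=\exp\Bigl(i\sum_{p\in\cQ}v_p(\xi_p)/p\Bigr).
\]
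The series converges in $L^1$. Let $\mu$ be the law of $(F(\xi+j))_{j\ge0}$. If $g_y$ is carried by $\cQ\cap[1,y]$ and equals $e^{i/p}$ there, then $\mu=\lim_y\lim_NE_N(g_y)$. So $\mu\in\cV$.

\begin{Lemma}\label{l:odo}
The system $(G,\nu_d*\mu,S)$ is isomorphic to the product of $T_d$ and the odometer $\Z_\cQ$.
\end{Lemma}

\begin{proof}
Let $Z_j=Y_jF(\xi+j)$, where $Y$ has law $\nu_d$ and is independent of $\xi$. We must recover $\xi$ from $Z$. Write $\partial\Phi(\xi):=\Phi(\xi+1)/\Phi(\xi)$. Taking $d+1$ successive quotients removes $Y$, so $Z$ determines $(\partial^{d+1}F)(\xi+j)$ for all $j\ge0$. These functions generate a factor of the odometer. It has the form $\Z_\cQ/C$, where $C$ is a closed subgroup leaving $\partial^{d+1}F$ invariant. For $c\in C$, the function $\Psi(\xi):=F(\xi+c)/F(\xi)$ thus satisfies $\partial^{d+1}\Psi=1$.

Call a function periodic if it is invariant under translation by a positive integer. If $\partial\Phi$ has period $q$, then $\Phi(\xi+q)/\Phi(\xi)$ is constant, by ergodicity. The constant is an eigenvalue of the translation by $q$, hence a root of unity. So $\Phi$ is periodic too.

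By induction, $\Psi$ has some period $q$, and is therefore invariant under $q\Z_\cQ$. It follows that, for $p\in\cQ$, the function $\exp(i(v_p(x+c_p)-v_p(x))/p)$ is almost everywhere constant on $q\Z_p$. If $c_p\ne0$, then near $0$ it is a constant multiple of $\exp(-iv_p(x)/p)$, which is impossible. Hence $C=\{0\}$.
\end{proof}

By Proposition~\ref{p:stable} and Theorem~\ref{t:univ}, the measure $\nu_d*\mu*\kappa_\tau^{\otimes\N}$ belongs to $V(\bfu_*)$. By Lemmas~\ref{l:odo} and~\ref{l:filter}, it yields the product of $T_d$, the odometer, and the Bernoulli shift with marginal $\kappa_\tau$. The choice $\sigma_j=\Leb$, $\tau=1$ gives $h=\infty$. If $\sigma_j=\delta_{e^i}$, then $\kappa_\tau$ is an injective image of the Poisson law of parameter $\tau$. Its entropy takes every value in $[0,\infty)$ as $\tau$ varies. This proves (D). \qed

\section{Further properties}\label{s:further}

\subsection{Logarithmic averages}

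We use a theorem of Tao and Ter\"av\"ainen \cite[Corollary~1.6]{TT}. Let $g_0,\dots,g_H$ be $1$-bounded multiplicative functions with product $g$. Suppose that no Dirichlet character $\chi$ satisfies
\begin{equation}\label{e:weak}
\sum_{p\le x}\frac{1-\Re\bigl(g(p)\overline{\chi(p)}\bigr)}p=o(\log\log x).
\end{equation}
Then the logarithmic averages of $\prod_jg_j(n+j)$ tend to $0$.

\begin{Prop}\label{p:logrot}
If $\bfu\in\MRT$ and $\nu\in V^{\log}(\bfu)$, then $\nu=\nu*\nu_0$.
\end{Prop}

\begin{proof}
Let $\ell:=\sum_jk_j\ne0$, and take $g_j=\bfu^{k_j}$. To show that $\hat\nu(k)=0$, we have to exclude \eqref{e:weak} for $g=\bfu^\ell$. Suppose that it holds with $\chi$ of order $q$. Since $1-\Re z^q\le q^2(1-\Re z)$ on $\bs$, we get
\[
\sum_{p\le x}\frac{1-\Re\,\bfu(p)^{q\ell}}p=o(\log\log x).
\]
At $x=s_{m+1}$, Definition~\ref{d:MRT} shows that the left-hand side equals
\[
\log\log x-\log|\zeta(1+1/\log x+iq\ell x)|+O(1).
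\]
By the Vinogradov--Korobov bound \cite[Section~8.5]{IK}, this value of $\zeta$ is $O((\log x)^{2/3})$. So the sum is at least $\frac13\log\log x-O(1)$, a contradiction.
\end{proof}

Thus $V^{\log}(\bfu)\subset\cV^{\log}*\nu_0$ for every $\bfu\in\MRT$. With Theorem~\ref{t:univ}, this gives (C) and completes the proof of the Main Theorem.

\subsection{Generic multiplicative functions}

\begin{Cor}
There is a dense $G_\delta$ set of $f\in\cM$ for which $V(f)\supset V(\bfu_*)$. In particular, these $f$ satisfy \eqref{e:chowla} along a subsequence, and have all the systems listed in {\rm(D)} as Furstenberg systems.
\end{Cor}

\begin{proof}
Let $\mu\in\cV$ and $j\ge1$. The set of $f$ such that $\Delta(E_T(f),\mu*\nu_0)<1/j$ for some $T\ge j$ is open. It is dense by Proposition~\ref{p:insert} with $\vep=3$. Intersect these sets over all $j$ and over a countable dense set of $\mu$.
\end{proof}

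\subsection{What is not proved here}\label{s:open}

Part (C) reduces the list of Furstenberg systems of $\bfu_*$ to the set $\cV$, which we do not compute. Note that $\nu$ and $\nu*\nu_0$ have the same coefficients when $\sum_jk_j=0$. So every limit point of an even order correlation of the Liouville function is a Fourier coefficient of a measure in $V(\bfu_*)$. For ordinary averages, we have shown that $V(\bfu)*\nu_0\subset V(\bfu_*)$ for all $\bfu\in\MRT$. Removing the convolution would require the analogue of Proposition~\ref{p:logrot} for these averages, which we have not proved.

By (A), each $V(\bfu)$ is a closed connected subset of $\cV$ which strictly contains $\Gamma$. Theorems~\ref{t:loop} and~\ref{t:univ} realize very small and very large sets of this kind. Which of them are of the form $V(\bfu)$ with $\bfu\in\MRT$?

\end{document}
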